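\documentclass[12pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsfonts, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}

\title[An elementary proof of a contractive inclusion]{An elementary proof of the contractive inclusion between Dirichlet and Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, by induction on the degree, of Llinares' theorem that $D_{\frac{p}{2}}$ is contractively contained in $H^p$ for $p>2$, including the case of equality. It uses neither Kulikov's theorem nor an isoperimetric inequality.
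\end{abstract}

\maketitle

\section{Introduction}

Write $dA$ for area measure on the unit disk $\D$ and $d\sigma$ for arc length on the unit circle $\T$, both normalized to have mass $1$. For $p>0$ and $f$ holomorphic in $\D$, put
\[
M_p(r,f) := \left( \int_\T |f(rz)|^p \, d\sigma(z) \right)^{\frac1p}, \quad 0 \leq r < 1.
\]
These means increase with $r$, and the \emph{Hardy space} $H^p$ consists of the functions for which their limit $\|f\|_{H^p}$ is finite; see \cite{Duren}. For $\alpha>-1$, the \emph{weighted Bergman space} $A^p_\alpha$ is defined by the finiteness of
\[
\|f\|_{A^p_\alpha}^p := (\alpha+1) \int_\D |f(z)|^p (1-|z|^2)^\alpha \, dA(z),
\]
with the convention $A^p_{-1} := H^p$.

For $\beta>0$, let $c_\beta(n)$ be the $n$-th Taylor coefficient of $(1-z)^{-\beta}$. A function $f(z)=\sum_{n \geq 0} a_n z^n$ lies in the \emph{weighted Dirichlet space} $D_\beta$ when
\[
\|f\|_{D_\beta}^2 := \sum_{n=0}^\infty c_\beta(n) |a_n|^2 < \infty.
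\]

Contractive inclusions among these spaces are of interest because they pass to several variables with no loss in the constant. The central result on the subject is the following one, whose proof in \cite{Kulikov} applies the hyperbolic isoperimetric inequality to level sets. We quote it only for comparison.

\begin{thmA}[Kulikov \cite{Kulikov}] \label{ThmKulikov}
If $0<p<q$, $\alpha \geq -1$ and $\frac{\alpha+2}{p} = \frac{\beta+2}{q}$, then $\|f\|_{A^q_\beta} \leq \|f\|_{A^p_\alpha}$ for every $f \in A^p_\alpha$.
\end{thmA}

Brevig, Ortega-Cerd\`a, Seip and Zhao \cite{BOSZ} conjectured a counterpart for Dirichlet spaces, which Llinares established in the form below.

\begin{thmA}[Llinares {\cite[Theorem 2.1]{Llinares}}] \label{ThmLlinares}
Let $p>2$. Every function $f$ holomorphic in $\D$ satisfies
\begin{equation} \label{Main}
\|f\|_{H^p} \leq \|f\|_{D_{\frac p2}},
\end{equation}
and the only polynomials giving equality are the constants. In particular, for each $n \geq 1$ the inclusion has norm $1$ on the polynomials of degree at most $n$.
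\end{thmA}

The proof in \cite{Llinares} compares an extremal polynomial with its dilations by means of the Hardy--Stein identity, and then estimates the resulting area integral with two applications of Theorem~\ref{ThmKulikov}. The journal version \cite{LlinaresRMI} improves the weight $c_{\frac p2}(n)$ to $1/c_{\frac 2p}(n)$. Brevig, Kulikov, Seip and Zlotnikov \cite{BKSZ} recovered this refinement as part of a larger family of inequalities, using Kulikov's monotonicity theorem for level sets and an analytic continuation argument. One can also obtain \eqref{Main} by duality from Theorem~\ref{ThmKulikov} and the contractive estimate for the Riesz projection recently proved by Fu and Li \cite{FuLi}; compare \cite[Theorem~10]{BOSZ}. Each of these routes depends on the isoperimetric argument of \cite{Kulikov}.

The purpose of this note is to prove Theorem~\ref{ThmLlinares} using only Green's theorem, the maximum principle and H\"older's inequality. From \cite{Llinares} we borrow the idea of differentiating along dilations with the Hardy--Stein identity. The new step is to bound the area integral by the $H^p$-norms of the backward shifts of $f$. These have lower degree when $f$ is a polynomial, so we can argue by induction, and the weight that the induction produces is exactly $c_{\frac p2}$. The argument does not give the smaller weight of \cite{LlinaresRMI, BKSZ}.

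\section{Proof of Theorem \ref{ThmLlinares}}

Fix $p>2$. Given $f(z)=\sum_{n\geq0} a_n z^n$, we denote its dilations and its iterated backward shifts by
\[
f_r(z) := f(rz), \qquad \B^k f(z) := \sum_{n \geq k} a_n z^{n-k}, \quad k \geq 1.
\]

Two identities will be needed. The function $|f|^p$ is of class $C^2$, with Laplacian $p^2|f'|^2|f|^{p-2}$, so Green's theorem gives the \emph{Hardy--Stein identity} \cite{Stein}
\begin{equation} \label{HardyStein}
\frac{d}{dr} M_p^p(r,f) = \frac{p^2}{2r} \int_\D |(f_r)'|^2 |f_r|^{p-2} \, dA, \quad 0<r<1.
\end{equation}
Comparing the coefficients of $z^{n-1}$ in $\frac{d}{dz}(1-z)^{-\frac p2} = \frac p2 (1-z)^{-1}(1-z)^{-\frac p2}$, we also get
\begin{equation} \label{Recursion}
2n \, c_{\frac p2}(n) = p \sum_{k=1}^{n} c_{\frac p2}(n-k), \quad n \geq 1.
\end{equation}

The next lemma takes the place of Theorem~\ref{ThmKulikov}. Identity \eqref{Douglas} in its proof is a form of the local Douglas formula of Richter and Sundberg \cite[Proposition~2.2]{RS}, a version of which was recently applied to another contractive inequality in \cite{BGOS}. We verify it directly.

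\begin{lemma} \label{KeyLemma}
If $f$ is non-constant and holomorphic in a neighborhood of $\overline{\D}$, then
\[
\int_\D |f'|^2 |f|^{p-2} \, dA < \|f\|_{H^p}^{p-2} \sum_{k \geq 1} \|\B^k f\|_{H^p}^2 .
\]
\end{lemma}

\begin{proof}
The coefficients $a_n$ decay geometrically, so all the series below converge absolutely and uniformly. We claim that
\begin{equation} \label{Douglas}
\int_\D |f'|^2 \, u \, dA = \sum_{k \geq 1} \int_\T |\B^k f|^2 \, u \, d\sigma
\end{equation}
whenever $u$ is continuous on $\overline{\D}$ and harmonic in $\D$. For $u(z)=z^m$ with $m \geq 0$, orthogonality shows that the two sides are
\[
\sum_{n \geq 1} n \, a_n \overline{a_{n+m}} \qquad \text{and} \qquad \sum_{k \geq 1} \sum_{n \geq k} a_n \overline{a_{n+m}},
\]
which agree. The claim follows by taking conjugates, linear combinations and uniform limits.

Now choose $u$ equal to $|f|^{p-2}$ on $\T$. Since $|f|^{p-2}$ is subharmonic, we have $|f|^{p-2} \leq u$ in $\D$. This inequality is strict on a non-empty open set, because the Laplacian of $|f|^{p-2}$ equals $(p-2)^2|f'|^2|f|^{p-4}>0$ wherever $ff' \neq 0$. Hence
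\[
\int_\D |f'|^2 |f|^{p-2} \, dA < \int_\D |f'|^2 \, u \, dA = \sum_{k \geq 1} \int_\T |\B^k f|^2 |f|^{p-2} \, d\sigma,
\]
and it remains to apply H\"older's inequality, with exponents $\frac p2$ and $\frac{p}{p-2}$, to each term.
\end{proof}

We can now prove Theorem~\ref{ThmLlinares}. The same argument settles the case of equality in the whole space.

\begin{thm} \label{MainTheo}
Let $p>2$. Inequality \eqref{Main} holds for every $f$ holomorphic in $\D$. If $f \in D_{\frac p2}$, it is an equality if and only if $f$ is constant.
\end{thm}

\begin{proof}
Constants give equality. Let $f \in D_{\frac p2}$ be non-constant, and assume for the moment that \eqref{Main} holds for the functions $\B^k(f_r)$, where $k \geq 1$ and $0<r<1$. Note that $M_p(r,f) = \|f_r\|_{H^p} > 0$ for such $r$. Using in turn \eqref{HardyStein}, Lemma~\ref{KeyLemma} for $f_r$, our assumption and \eqref{Recursion}, we find that
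\begin{align*}
\frac{d}{dr} M_p^2(r,f)
&= \frac{p}{r} \, \|f_r\|_{H^p}^{2-p} \int_\D |(f_r)'|^2 |f_r|^{p-2} \, dA \\
&< \frac{p}{r} \sum_{k \geq 1} \|\B^k (f_r)\|_{H^p}^2 \\
&\leq \frac{p}{r} \sum_{k \geq 1} \sum_{n \geq k} c_{\frac p2}(n-k) |a_n|^2 r^{2n} \\
&= \sum_{n \geq 1} 2n \, c_{\frac p2}(n) |a_n|^2 r^{2n-1}
= \frac{d}{dr} \|f_r\|_{D_{\frac p2}}^2 .
\end{align*}
Thus the continuous function $\|f_r\|_{D_{\frac p2}}^2 - M_p^2(r,f)$, which vanishes at $r=0$, is strictly increasing on $[0,1)$. Letting $r \to 1^-$, we obtain
\begin{equation} \label{Strict}
\|f\|_{H^p} < \|f\|_{D_{\frac p2}} .
\end{equation}

If $f$ is a polynomial, each $\B^k(f_r)$ is either zero or a polynomial of lower degree. Induction on the degree therefore proves \eqref{Main} for all polynomials. An arbitrary holomorphic $f$ is the locally uniform limit of its Taylor polynomials $s_N$, so
\[
M_p(r,f) = \lim_{N \to \infty} M_p(r,s_N) \leq \lim_{N \to \infty} \|s_N\|_{D_{\frac p2}} = \|f\|_{D_{\frac p2}}, \quad 0 \leq r<1.
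\]
This proves \eqref{Main} in general. Consequently, the assumption made above is always satisfied, and \eqref{Strict} holds for every non-constant $f \in D_{\frac p2}$.
\end{proof}

\section{Consequences for several variables and the Riesz projection}

We close with two applications from \cite{Llinares}, which now become independent of Theorem~\ref{ThmKulikov} as well. The first uses the iteration argument of Bonami \cite{Bonami} and Helson \cite{Helson}.

\begin{coro}
Let $p>2$ and $d \geq 1$. Every polynomial $f(z) = \sum_{k} a_k z_1^{k_1} \cdots z_d^{k_d}$ satisfies
\[
\|f\|_{L^p(\T^d)}^2 \leq \sum_{k} c_{\frac p2}(k_1) \cdots c_{\frac p2}(k_d) \, |a_k|^2 .
\]
\end{coro}

\begin{proof}
The case $d=1$ is \eqref{Main}. For $d \geq 2$, write $f = \sum_{n} g_n(z_1,\dots,z_{d-1}) z_d^n$. By \eqref{Main} in the last variable and the triangle inequality in $L^{\frac p2}$,
\[
\|f\|_{L^p(\T^d)}^2 \leq \Big\| \sum_n c_{\frac p2}(n) |g_n|^2 \Big\|_{L^{\frac p2}(\T^{d-1})} \leq \sum_n c_{\frac p2}(n) \|g_n\|_{L^p(\T^{d-1})}^2 ,
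\]
and we conclude by induction on $d$.
\end{proof}

The second is the dual form of \eqref{Main}. It concerns the Riesz projection $P_+F(z) := \sum_{n \geq 0} \widehat{F}(n) z^n$, where $\widehat{F}(n)$ are the Fourier coefficients of $F$.

\begin{coro}
Let $p>2$ and $p'=\frac{p}{p-1}$. For every $F \in L^{p'}(\T)$,
\[
\|P_+F\|_{A^2_{\frac p2-2}}^2 = \sum_{n=0}^\infty \frac{|\widehat{F}(n)|^2}{c_{\frac p2}(n)} \leq \|F\|_{L^{p'}}^2 .
\]
\end{coro}

\begin{proof}
The equality follows by integrating in polar coordinates. For the inequality, take $g(z) = \sum_{n=0}^N \widehat{F}(n) z^n / c_{\frac p2}(n)$. By H\"older's inequality and \eqref{Main},
\[
\|g\|_{D_{\frac p2}}^2 = \sum_{n=0}^N \frac{|\widehat{F}(n)|^2}{c_{\frac p2}(n)} = \int_\T F \, \overline{g} \, d\sigma \leq \|F\|_{L^{p'}} \|g\|_{D_{\frac p2}} .
\]
Hence $\|g\|_{D_{\frac p2}} \leq \|F\|_{L^{p'}}$, and we let $N \to \infty$.
\end{proof}

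\end{document}
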